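\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{df}[equation]{Definition}
\newtheorem{con}[equation]{Construction}
\newtheorem{notn}[equation]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fun}{Fun}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sps}{\mathbf{sPSh}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Np}{\mathbb{N}_{+}}
\newcommand{\Z}{\mathbb{Z}}
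\newcommand{\at}[1]{\langle #1\rangle}

\title[One-step completions of $\Theta_n$-spaces]{One-step completions and DK-equivalences of $\Theta_n$-spaces for $n\leq\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Rezk completion of a Segal $\Theta_n$-space, for any $n\leq\infty$ and any set of completeness conditions, is a single explicit geometric realization built from Gray tensor products with orientals. We characterize the maps inverted by each completion as Dwyer--Kan equivalences, which for $n=\infty$ requires a condition that is redundant in finite dimensions. The same formula presents the localization at an arbitrary class of cells. Finally, we determine exactly when the Segal objects are the fibrant objects of a model structure for the completed theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

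Presheaf models for higher categories are cut out by conditions of two kinds. The \emph{Segal} conditions provide composition, and the \emph{completeness} conditions identify the invertible cells of each dimension with the paths between cells one dimension lower. Natural examples, starting with the nerves of strict higher categories, tend to satisfy only the first kind, so one needs to know what imposing the second does to them.

For $(\infty,1)$-categories, Rezk gives a full answer in \cite{rezksp}. The completion of a Segal space is the geometric realization of a simplicial object whose $p$-simplices are chains of $p$ equivalences. For the nerve of a category this yields the \emph{classifying diagram}. The maps inverted by completion are the \emph{DK-equivalences}, that is, the fully faithful and essentially surjective maps.

For finite $n$, Rezk's model of $(\infty,n)$-categories as $\Theta_n$-spaces \cite{rezkth} has one completeness condition in each dimension $1\leq k\leq n$. Tuominen \cite{tuo} constructs a completion functor $T^k$ for each of them, and shows that the composite $T^1\cdots T^n$ is a total completion which inverts exactly the DK-$n$-equivalences. This composite involves $n$ geometric realizations, each followed by an inexplicit fibrant replacement. It also has to start from the top dimension, because completing in one dimension creates invertible cells in the dimension below, so it is not available for $\Theta=\Theta_\infty$. In this paper we remove both restrictions.

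\begin{thm}\label{t1}
Let $1\leq n\leq\infty$, and let $A$ be any set of positive integers $k\leq n$. The localization of a Segal $\Theta_n$-space $X$ with respect to completeness in the dimensions in $A$ is the geometric realization of one explicit simplicial object, functorial in $X$. When $A$ contains all dimensions, it is given by
\begin{equation}\label{formula}
(TX)_\theta=\colim_{[p]\in\Delta\op}\Map^{\mathrm{eq}}(\theta\otimes\cO_p,X).
\end{equation}
\end{thm}

Here $\cO_p$ is Street's $p$th oriental and $\otimes$ is the Gray tensor product of strict $\omega$-categories. The superscript selects the maps that send to an equivalence every cell whose projection to $\theta$ is an identity. Equivalences are meant inductively: they are invertible up to cells that are invertible up to further cells, and so on, ending in homotopies after finitely many steps. We prove Theorem \ref{t1} as Theorem \ref{completion}. For a strict $\omega$-category the spaces $\Map^{\mathrm{eq}}(\theta\otimes\cO_p,X)$ are sets of strict functors, so we obtain a classifying diagram in every dimension.

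Other colimit expressions for the total completion are known. There is one in the work of Ayala--Francis on flagged higher categories \cite{af}, and one indexed by presentations of $\theta$ as a localization of a pasting diagram in \cite[Chapter 10]{moduli}. The point of (\ref{formula}) is that, like Rezk's construction, it is indexed by $\Delta\op$ and uses one fixed shape for each $\theta$ and $p$. The marked Gray tensor products in it are familiar from the work of Verity \cite{verity} and Loubaton \cite{lou}.

To describe the maps that these completions invert, call $A$ \emph{cofinite} if it contains all sufficiently large integers. This can only happen for $n=\infty$.

\begin{thm}\label{t2}
A map of Segal $\Theta_n$-spaces is inverted by completion in the dimensions in $A$ if and only if, on the $j$-cells with any given boundary, it induces a bijection of equivalence classes when $j+1\in A$ and an equivalence of spaces when $j+1\notin A$. Bijectivity can be weakened to surjectivity if and only if $A$ is not cofinite.
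\end{thm}

The precise statement is Theorem \ref{dk} together with Example \ref{counter}. For finite $n$ and $A=\{1,\dots,n\}$ this is \cite[Theorem 1.3]{tuo}; related results are in \cite{gh,br,bergner} and \cite[\S 2.4]{ghor}. The new cases are those with $A$ infinite, which we reach from Tuominen's functors by a sequential colimit. A similar passage from finite to infinite dimension appears in \cite[\S 4.3]{hn}. For $n=\infty$, the maps of complete objects that are merely surjective on cells define a further, \emph{coinductive} completion, studied by Ozornova--Rovelli--Walde \cite{orw} and Gepner--Heine \cite{ghpost}. Corollary \ref{coinductive} shows that (\ref{formula}) computes this completion too, once equivalences are read coinductively.

In fact, the formula has a meaning with no invertibility assumption at all.

\begin{thm}\label{t3}
Let $X$ be any $\Theta$-space and $W$ any class of its cells containing the identities. Define $T(X,W)$ by the formula (\ref{formula}) with $W$ in place of the equivalences. Then the complete Segal $\Theta$-space associated to $T(X,W)$ is the localization of $X$ at $W$.
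\end{thm}

We prove this as Theorem \ref{universal}. It is the analogue in all dimensions of Mazel-Gee's theorem on the universality of the Rezk nerve \cite{mg}, which Arakawa extended to marked simplicial sets \cite{arakawa}.

Lastly, we ask whether one can avoid completing, and use the Segal objects themselves as the fibrant objects of a model structure. Moser and Nuiten \cite{mn} show that this is possible for $n=1$. We settle all cases in Theorem \ref{model}.

\begin{thm}\label{t4}
There is a model structure on simplicial presheaves on $\Theta_n$ whose fibrant objects are the injective fibrant Segal objects, and whose weak equivalences are the local equivalences for the Segal conditions and completeness in the dimensions in $A$, if and only if $A$ is not cofinite. In particular, it exists for every finite $n$.
\end{thm}

\subsection*{Overview}
Our two main inputs are Tuominen's completion in a single dimension, recalled as Theorem \ref{single}, and Campion's pasting theorem, recalled as Theorem \ref{pasting}. We work with $\Theta_n$ only and do not treat the more general indexing categories $\Theta^nC$ allowed in \cite{tuo}.

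Section \ref{sbg} fixes notation. In Section \ref{sdk} we show that the map from a Segal object to its abstractly defined completion is surjective on cells, and we deduce Theorem \ref{t2}. Section \ref{sgray} describes the cell structure of $\theta\otimes\cO_p$. In Section \ref{scomp} we prove Theorem \ref{t1}, by showing that our simplicial object is constant for a complete object and is in general a hypercovering of the completion. Sections \ref{sloc} and \ref{smodel} contain the proofs of Theorems \ref{t3} and \ref{t4}.

\section{Preliminaries}\label{sbg}

We regard Joyal's categories $\Theta_n\subset\Theta$ as full subcategories of the category of strict $\omega$-categories. By a \emph{$\Theta_n$-space} we mean any object of the $(\infty,1)$-category $\cP(\Theta_n)$ of presheaves of spaces, which is presented by the injective model structure on the category $\sps(\Theta_n)$ of simplicial presheaves. Until Section \ref{smodel}, all limits, colimits and mapping spaces are meant in the $(\infty,1)$-categorical sense. A map of spaces is \emph{surjective} if it is so on $\pi_0$.

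A $\Theta$-space $X$ is \emph{Segal} if each $X_\theta$ is the limit of the values of $X$ on the globes from which $\theta$ is glued. We identify a strict $\omega$-category $C$ with its discrete nerve $\theta\mapsto\Hom(\theta,C)$. This embeds strict $\omega$-categories fully faithfully into Segal objects \cite{berger}.

\begin{notn}
Let $D_k$ be the free $k$-cell and $\partial D_k$ its boundary, so that $\partial D_0=\emptyset$ and $\partial D_{k+1}=D_k\amalg_{\partial D_k}D_k$ in $\cP(\Theta)$. A \emph{$k$-cell} of $X$ is a map $D_k\to X$, and it is an \emph{identity} if it factors through $D_k\to D_{k-1}$. A \emph{$k$-boundary} is a map $\beta\colon\partial D_k\to X$. We write $X_k(\beta)$ for the fiber of $\Map(D_k,X)\to\Map(\partial D_k,X)$ over $\beta$, and we call $x,y\in X_k(\beta)$ \emph{parallel}. Such a pair is the same as a $(k+1)$-boundary, with space of cells $X_{k+1}(x,y)$. We write $x\simeq y$ if $x$ and $y$ lie in the same component of $X_k(\beta)$. A map $f\colon X\to Y$ induces maps
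\[
f_\beta\colon X_k(\beta)\to Y_k(f\beta).
\]
\end{notn}

Let $X$ be Segal and let $\beta$ be a $(k-1)$-boundary. There is a Segal space with space of objects $X_{k-1}(\beta)$ and mapping spaces $X_k(x,y)$, underlying an iterated mapping object of $X$. A $k$-cell is \emph{invertible} if it is an isomorphism in the homotopy category of this Segal space. We say that $X$ is \emph{complete in dimension $k$} if all these Segal spaces are complete, meaning that the space of paths from $x$ to $y$ in $X_{k-1}(\beta)$ maps by an equivalence to the space of invertible cells in $X_k(x,y)$. This is locality with respect to the $(k-1)$-fold suspension of the map from the walking isomorphism to the point \cite{rezkth}.

\begin{notn}
Throughout, $A$ is a subset of $\Np=\{1,2,\dots\}$. An object is \emph{$A$-complete} if it is Segal and complete in each dimension in $A$, and \emph{complete} if it is $\Np$-complete. We write $\eta\colon X\to L_AX$ for the reflection onto $A$-complete objects, and we call the maps inverted by $L_A$ the \emph{$A$-local equivalences}.
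\end{notn}

The $A$-complete objects are closed under filtered colimits in $\cP(\Theta)$. Indeed, filtered colimits commute with finite limits, and a cell that is invertible in the colimit is invertible at some stage.

The inclusion $\tau\colon\Theta_j\to\Theta$ has a left adjoint $\pi$. Hence $\pi^*\colon\cP(\Theta_j)\to\cP(\Theta)$ is fully faithful with right adjoint $\tau^*$, and we call the objects in its image \emph{$j$-dimensional}. Write $X_{\leq j}=\pi^*\tau^*X$ for the coreflection of $X$, and set $X_{\leq\infty}=X$. Then $X$ is the colimit of the $X_{\leq j}$ for finite $j$. If $X$ is Segal, so is $X_{\leq j}$. It has the same cells as $X$ in dimensions $k\leq j$, while for $k>j$ the space $(X_{\leq j})_k(x,y)$ is the space of paths from $x$ to $y$. In particular, in dimensions above $j$ it is complete and all its cells are invertible.

For $A\subseteq\{1,\dots,n\}$, both $\pi^*$ and $\tau^*$ preserve $A$-complete objects, so $\pi^*\colon\cP(\Theta_n)\to\cP(\Theta)$ commutes with $L_A$. We therefore treat $\Theta_n$-spaces as $n$-dimensional $\Theta$-spaces, and it suffices to prove Theorems \ref{t1} and \ref{t2} for $\Theta$. Note also that $L_AX=L_{A\cap[1,n]}X$ for any $A$ when $X$ is $n$-dimensional.

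\begin{df}
A map $f\colon X\to Y$ of Segal objects is an \emph{$A$-cover} if, for every $j\geq0$ and every $j$-boundary $\beta$ of $X$, the map $f_\beta$ is surjective, and is an equivalence when $j+1\notin A$.
\end{df}

Composites of $A$-covers are $A$-covers. By induction on dimension, every boundary in the target of an $A$-cover lifts to its source up to homotopy.

\begin{thm}[{\cite[Theorems 6.14 and 8.2]{tuo}}]\label{single}
Let $1\leq k\leq n<\infty$ and let $X$ be an $n$-dimensional Segal object. Then $X\to L_{\{k\}}X$ is a $\{k\}$-cover.
\end{thm}

In the language of \cite{tuo}, this map is an equivalence on underlying $\Theta_{k-2}$-spaces and on $k$-fold mapping objects, and it is essentially surjective on $(k-1)$-cells. The last property gives surjectivity because the target is complete in dimension $k$.

\section{DK-equivalences}\label{sdk}

In this section we describe the cells of $L_AX$ in terms of those of $X$ and prove Theorem \ref{t2}. We first adapt the higher equivalences of \cite[\S 7]{tuo} to an arbitrary set of dimensions.

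\begin{df}
Let $X$ be Segal. We define relations $\sim^r$ on parallel cells by induction on $r\geq0$. Let $x\sim^0y$ mean $x\simeq y$. For $k\in A$, a cell $w\in X_k(x,y)$ has \emph{depth at most $r$} if there is $v\in X_k(y,x)$ with $vw\sim^r\id_x$ and $wv\sim^r\id_y$. Let $x\sim^{r+1}y$ mean that $x\simeq y$ or that there is such a cell $w$.

A cell with dimension in $A$ is \emph{$A$-invertible} if it has finite depth. We write $x\sim_Ay$ if $x\sim^ry$ for some $r$.
\end{df}

The relations $\sim^r$ increase with $r$ and are preserved by all maps of Segal objects. In an $A$-complete object they all coincide with $\simeq$, by induction on $r$, so its $A$-invertible cells are invertible.

\begin{prop}\label{unit}
Let $X$ be Segal, with unit $\eta\colon X\to L_AX$. Then
\begin{enumerate}
\item $\eta$ is an $A$-cover,
\item parallel cells satisfy $x\sim_Ay$ if and only if $\eta x\simeq\eta y$, and
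\item a cell $w$ with dimension in $A$ is $A$-invertible if and only if $\eta w$ is invertible.
\end{enumerate}
\end{prop}

\begin{proof}
The forward implications in (2) and (3) follow from the preceding remarks.

Suppose first that $X$ is $n$-dimensional and $A=\{k_1<\dots<k_s\}\subseteq[1,n]$. If $Z\to Z'$ is a $\{k\}$-cover and $Z$ is complete in a dimension $l>k$, then so is $Z'$, because boundaries lift and the spaces of $(l-1)$-cells and of $l$-cells with given boundary are unchanged. By Theorem \ref{single}, the object $L_{\{k_1\}}\cdots L_{\{k_s\}}X$ is therefore $A$-complete. The map to it from $X$ is an $A$-local equivalence and an $A$-cover, which proves (1).

In this case we prove (2) by downward induction on the dimension $j$ of $x$ and $y$. When $j+1\notin A$, which includes all $j\geq n$, it follows from (1). Suppose that $j+1\in A$ and $\eta x\simeq\eta y$. Choose mutually inverse cells between $\eta x$ and $\eta y$, and lift them by (1) to $w\colon x\to y$ and $v\colon y\to x$. The induction hypothesis gives $vw\sim_A\id_x$ and $wv\sim_A\id_y$, so $x\sim_Ay$.

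For general $X$ and $A$, the object $\colim_nL_A(X_{\leq n})$ is $A$-complete and receives an $A$-local equivalence from $X$, so it is $L_AX$. Hence, for a $j$-boundary $\beta$, the map $\eta_\beta$ is the colimit over $n\geq j$ of the maps
\[
X_j(\beta)=(X_{\leq n})_j(\beta)\to\bigl(L_{A\cap[1,n]}X_{\leq n}\bigr)_j(\eta\beta).
\]
These are surjective, and they are equivalences if $j+1\notin A$, which proves (1). If $\eta x\simeq\eta y$, then the same holds at some finite stage $n$. Thus $x\sim_{A\cap[1,n]}y$ in $X_{\leq n}$, and so $x\sim_Ay$ in $X$. This proves (2).

Finally, if $\eta w$ is invertible, lift its inverse to a cell $v$ by (1). By (2), both $vw$ and $wv$ are related to identities by $\sim_A$, so $w$ is $A$-invertible.
\end{proof}

In particular $\sim_A$ is an equivalence relation, and
\begin{equation}\label{classes}
\pi_0X_j(\beta)/{\sim_A}\;\cong\;\pi_0(L_AX)_j(\eta\beta).
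\end{equation}

\begin{df}\label{dkdef}
A map $f\colon X\to Y$ of Segal objects is a \emph{DK-$A$-equivalence} if the following hold for every $j\geq0$ and every $j$-boundary $\beta$ of $X$.
\begin{enumerate}
\item[(a)] If $j+1\notin A$, then $f_\beta$ is an equivalence.
\item[(b)] If $j+1\in A$, then $f_\beta$ is surjective on $\sim_A$-classes.
\item[(c)] If $j+1\in A$, then $f_\beta$ is injective on $\sim_A$-classes.
\end{enumerate}
\end{df}

For $n$-dimensional objects and $A=\{1,\dots,n\}$, conditions (a) and (b) define the DK-$n$-equivalences of \cite{tuo}.

\begin{thm}\label{dk}
A map of Segal objects is an $A$-local equivalence if and only if it is a DK-$A$-equivalence. If $A$ is not cofinite, then condition \textup{(c)} follows from \textup{(a)} and \textup{(b)}.
\end{thm}

\begin{proof}
Every boundary of $L_AX$ lifts to $X$. By Proposition \ref{unit} and (\ref{classes}), each of (a), (b) and (c) therefore holds for $f\colon X\to Y$ if and only if it holds for $L_Af$. So we may assume that $X$ and $Y$ are $A$-complete, in which case $\sim_A$ is $\simeq$.

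An equivalence clearly satisfies the three conditions. Conversely, suppose that $f$ satisfies them, so that every $f_\beta$ is bijective on $\pi_0$. If $j+1\in A$, then completeness identifies $\pi_1(X_j(\beta),x)$ with the group of units of the monoid $\pi_0X_{j+1}(x,x)$, and gives
\[
\pi_{r+1}(X_j(\beta),x)\cong\pi_r(X_{j+1}(x,x),\id_x)\qquad(r\geq1).
\]
The same holds in $Y$. If $j+1\notin A$, then $f_\beta$ is an equivalence by assumption. Induction on $r$, for all $j$ and $\beta$ simultaneously, now shows that every $f_\beta$ is an isomorphism on $\pi_r$ at all basepoints. Thus every $f_\beta$ is an equivalence. By induction on $k$, the map $f$ is then an equivalence on $\Map(\partial D_k,-)$ and on $\Map(D_k,-)$, and so it is an equivalence by the Segal condition.

Now assume (a) and (b), and suppose that there are arbitrarily large $m$ with $m+1\notin A$. We show that $f_\beta$ is injective on $\pi_0$ by downward induction on $j$, starting from any such $m$. For $j+1\notin A$ this is (a). If $j+1\in A$ and $fx\simeq fy$, lift mutually inverse cells between $fx$ and $fy$ to cells $w$ and $v$. Injectivity in dimension $j+1$ shows that $w$ and $v$ are mutually inverse, and so $x\simeq y$ by completeness.
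\end{proof}

\begin{cor}
A Segal object is $A$-complete if and only if it is local with respect to the DK-$A$-equivalences.
\end{cor}

\begin{proof}
An $A$-complete object is local by Theorem \ref{dk}. If $X$ is local, then the DK-$A$-equivalence $X\to L_AX$ has a retraction, so $X$ is a retract of an $A$-complete object.
\end{proof}

The next example shows that the hypothesis in the second part of Theorem \ref{dk} is sharp.

\begin{ex}\label{counter}
Suppose that $A$ contains all $k\geq a$, where $a\geq1$. For $m\geq a$ define a strict $\omega$-category $G^m$ as follows. It has a single cell in each dimension below $a$. For $a\leq k\leq m$, a $k$-cell consists of parallel $(k-1)$-cells $s$ and $t$, its source and target, and a label $\ell\in\{0,1\}$, subject to $\ell=1$ if $s\neq t$. Identities have label $0$. The label of a composite of two $k$-cells, in any direction, is the maximum of their labels. For $k>m$ there is exactly one $k$-cell with each boundary. The axioms hold because a cell is determined by its boundary and label, and $(\{0,1\},\max)$ is a commutative monoid.

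Every boundary in $G^m$ bounds a cell, and $j+1\notin A$ implies $j<a$, so $G^m\to D_0$ satisfies (a) and (b). Any two parallel $j$-cells are related by $\sim_A$. Indeed, they are equal if $j<a$ or $j>m$, and otherwise we choose cells between them in both directions and use downward induction. Thus $G^m\to D_0$ is an $A$-local equivalence.

We claim that if distinct parallel $j$-cells of $G^m$ satisfy $x\sim^ry$, then $j+r>m$. This is vacuous for $r=0$. Suppose that $x\sim^{r+1}y$ is witnessed by $w$ and $v$, and that $j+r+1\leq m$. Then $w$ has label $1$, so $vw\neq\id_x$. Since $vw\sim^r\id_x$, the induction hypothesis gives $j+1+r>m$, a contradiction.

Now let $P=\prod_{m\geq a}G^m$. The map $P\to D_0$ satisfies (a) and (b). By the claim, the $a$-cell with all labels $0$ and the $a$-cell with all labels $1$ are not related by any $\sim^r$. Hence (c) fails, and $P\to D_0$ is not an $A$-local equivalence.
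\end{ex}

\section{Gray tensor products}\label{sgray}

In this section we describe the strict $\omega$-categories $\theta\otimes\cO_p$ and the spaces of maps out of them. We use Steiner's theory \cite{steiner}, which we first recall.

Consider non-negatively graded augmented chain complexes $K$ of free abelian groups with a chosen finite basis. A morphism is an augmented chain map sending basis elements to non-negative combinations of basis elements. The strict $\omega$-category $\nu K$ has as $k$-cells the tables $(c_r^-,c_r^+)_{r\geq0}$ of non-negative $r$-chains that vanish for $r>k$, satisfy $\partial c^\pm_{r+1}=c_r^+-c_r^-$, and have $c_0^\pm$ of augmentation $1$. We call $c_k^-=c_k^+$ the \emph{top chain}; it vanishes exactly for the identities. The source and target have the same entries in degrees below $k-1$, and have top chains $c^-_{k-1}$ and $c^+_{k-1}$.

Write $c=c^+-c^-$ for the decomposition of a chain into its positive and negative parts. The \emph{atom} of a basis element $a$ of degree $|a|=k$ is the table with $\at{a}^\pm_k=a$ and $\at{a}_r^\pm=(\partial\at{a}^\pm_{r+1})^\pm$ for $r<k$. We call $K$ a \emph{strong Steiner complex} if all atoms are cells and the following relation on the basis has no cycles: $b<a$ if $b$ occurs in $(\partial a)^-$, and $a<b$ if $b$ occurs in $(\partial a)^+$. By a \emph{subcomplex} we always mean one spanned by basis elements. We use the following facts from \cite{steiner,steinersimple}.
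\begin{enumerate}
\item The functor $\nu$ is fully faithful on strong Steiner complexes, and each $\theta\in\Theta$ is $\nu K_\theta$ for a strong Steiner complex $K_\theta$.
\item The normalized chain complex $C_p$ of $\Delta[p]$ is a strong Steiner complex, with $\nu C_p=\cO_p$. The chain $\at{v_0,\dots,v_m}_r^\varepsilon$ is the sum of the faces obtained by deleting $m-r$ vertices whose positions, in increasing order, alternate in parity, starting with even for $\varepsilon=+$ and with odd for $\varepsilon=-$.
\item Tensor products of strong Steiner complexes, with $\partial(a\otimes b)=\partial a\otimes b+(-1)^{|a|}a\otimes\partial b$, are strong Steiner complexes, and
\[
\at{a\otimes b}_r^\varepsilon=\sum_{i=0}^r\at{a}_i^\varepsilon\otimes\at{b}_{r-i}^{(-1)^i\varepsilon}.
\]
\end{enumerate}

\begin{df}
Set $\theta\otimes\cO_p=\nu(K_\theta\otimes C_p)$. A cell of $\theta\otimes\cO_p$ of positive dimension is \emph{vertical} if its image under the projection to $\theta\otimes\cO_0=\theta$ is an identity. Equivalently, its top chain involves only elements $a\otimes b$ with $|b|>0$.
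\end{df}

The construction is functorial in $\theta\in\Theta$ and $[p]\in\Delta$, and the induced maps preserve vertical cells. We need one computation with atoms.

\begin{lemma}\label{atoms}
Let $p\geq1$, and let $\sigma\colon K_\theta\otimes C_p\to K_\theta\otimes C_{p-1}$ be induced by the degeneracy that identifies $p$ with $p-1$. For a basis element $a$ of $K_\theta$ and a possibly empty subset $b\subseteq\{0,\dots,p-2\}$, there are equalities of tables
\[
\sigma\at{a\otimes(b,p)}=\at{a\otimes(b,p-1)}=\sigma\at{a\otimes(b,p-1,p)}.
\]
\end{lemma}

\begin{proof}
By fact (3) we may assume $\theta=D_0$. The first equality is then immediate from fact (2). For the second, number the positions in $(b,p-1,p)$ by $0,\dots,m$, and consider alternating sets of positions with a fixed initial parity. The face obtained by deleting such a set $J$ survives $\sigma$ exactly when $J$ meets $\{m-1,m\}$. In that case its image is the face of $(b,p-1)$ obtained by deleting $J'=J\setminus\{\max J\}$. Every alternating $J'\subseteq\{0,\dots,m-1\}$ arises from exactly one such $J$. Indeed, if $m-1\in J'$ we must add $m$, and otherwise exactly one of $m-1$ and $m$ has the required parity.
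\end{proof}

The following theorem says that the strict cell structure of $\nu K$ is also a homotopical one.

\begin{thm}[{Campion \cite[Theorem 5.11 and Corollary 5.12]{campion}}]\label{pasting}
Let $K$ be a strong Steiner complex and $K'$ a subcomplex containing all basis elements except one, $x$, of degree $k$. Then
\[
\begin{tikzcd}
\partial D_k \arrow[r] \arrow[d] & \nu K' \arrow[d]\\
D_k \arrow[r, "\at{x}"] & \nu K
\end{tikzcd}
\]
is a pushout in the $(\infty,1)$-category of Segal $\Theta$-spaces.
\end{thm}

Campion proves this for torsion-free complexes, which include the strong Steiner complexes, and refers to Segal $\Theta$-spaces as flagged $(\infty,\infty)$-categories. See \cite{chanavat} for a generalization.

To handle the dimensions outside $A$ we keep track of a filtration, in the spirit of the flags of \cite{af}.

\begin{df}
Let $B$ be the ordered set $\{j\geq0\mid j+1\notin A\}\cup\{\infty\}$. A \emph{weighted complex} is a strong Steiner complex $K$ with a \emph{weight} in $B$ assigned to each basis element, such that for each $j\in B$ the elements of weight at most $j$ span a subcomplex $K^j$. For a $\Theta$-space $X$, set
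\[
M(K,X)=\Map_{\fun(B,\cP(\Theta))}\bigl((\nu K^j)_{j\in B},\,(X_{\leq j})_{j\in B}\bigr).
\]
This is functorial for morphisms that preserve the subcomplexes $K^j$. In $K_\theta\otimes C_p$, we define the weight of $a\otimes b$ to be the least $j\in B$ with $j\geq|a|$.
\end{df}

Thus $M(K_\theta\otimes C_p,X)$ is the space of compatible families of maps $\theta_{\leq j}\otimes\cO_p\to X_{\leq j}$ for $j\in B$, and it is functorial in $\theta$ and $[p]$. It is simply $\Map(\theta\otimes\cO_p,X)$ if $A=\Np$, or if $A=\{1,\dots,n\}$ and both $\theta$ and $X$ are $n$-dimensional. For $p=0$, evaluation at $\infty$ identifies it with $X_\theta$, because $\Map(\theta_{\leq i},X_{\leq j})\to\Map(\theta_{\leq i},X)$ is an equivalence whenever $i\leq j$.

\begin{lemma}\label{cells}
Let $X$ be Segal, let $K$ be a weighted complex, and let $K'$ and $K''$ be subcomplexes.
\begin{enumerate}
\item If $K=K'\oplus\Z x$, where $x$ has degree $k$ and weight $j$, then evaluation at $\at{x}$ gives
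\[
M(K,X)\simeq M(K',X)\times_{\Map(\partial D_k,X_{\leq j})}\Map(D_k,X_{\leq j}).
\]
\item Restriction gives $M(K'+K'',X)\simeq M(K',X)\times_{M(K'\cap K'',X)}M(K'',X)$.
\item If $X\to Y$ is an $A$-cover, then $M(K,X)\to M(K',X)\times_{M(K',Y)}M(K,Y)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{pasting}, the diagram $(\nu K^i)_{i\in B}$ of Segal objects is obtained from the one for $K'$ by a pushout along the map of diagrams that is $\partial D_k\to D_k$ at $i\geq j$ and $\emptyset\to\emptyset$ at $i<j$. That map is the image of $\partial D_k\to D_k$ under the left adjoint of evaluation at $j$, which proves (1).

For (2), add the basis elements of $K''$ that are not in $K'$ one at a time, in order of degree, to both $K'\cap K''$ and $K'$, and apply (1).

In the same way, (3) reduces to showing that $(X_{\leq j})_k(\beta)$ maps surjectively to the corresponding space for $Y_{\leq j}$, for all $j\in B$, all $k$ and all $\beta$. For $k\leq j$ this is part of the definition of an $A$-cover. If $j$ is finite, then $j+1\notin A$, so the map is an equivalence for $k=j$. It is then an equivalence for $k>j$ as well, by passing to iterated path spaces.
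\end{proof}

\section{Completions}\label{scomp}

We now define the completion and prove Theorem \ref{t1}. By a \emph{class of cells} in $X$ we mean a union of components of $\Map(D_k,X)$ for each $k\in A$.

\begin{con}\label{construction}
Let $X$ be a $\Theta$-space and $W$ a class of cells containing the identities. Let
\[
\bT_p^A(X,W)_\theta\subseteq M(K_\theta\otimes C_p,X)
\]
be the union of those components on which the underlying map $\theta\otimes\cO_p\to X$ sends every vertical cell with dimension in $A$ into $W$. This defines a simplicial object in $\cP(\Theta)$, functorial in the pair $(X,W)$, with $\bT_0^A(X,W)=X$. We set
\[
T^A(X,W)=\colim_{[p]\in\Delta\op}\bT_p^A(X,W),
\]
and we write $\iota\colon X\to T^A(X,W)$ for the map from the $0$-simplices. If $X$ is Segal and $W$ is the class of $A$-invertible cells, we write $\bT^A_pX$ and $T^AX$. We omit $A$ when $A=\Np$.
\end{con}

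The first step is to show that the construction does not change an object that is already complete. The idea is to collapse $\theta\otimes\cO_p$ onto $\theta\otimes\cO_{p-1}$ two cells at a time.

\begin{prop}\label{constant}
If $Y$ is $A$-complete, then the degeneracy $Y\to\bT^A_pY$ is an equivalence for every $p$.
\end{prop}

\begin{proof}
Fix $\theta$ and $p\geq1$. Let $K=K_\theta\otimes C_p$, let $K(0)=K_\theta\otimes C_{p-1}$ be the subcomplex given by the last face, and let $\sigma\colon K\to K(0)$ be the retraction from Lemma \ref{atoms}. It suffices to show that $\sigma^*\colon(\bT^A_{p-1}Y)_\theta\to(\bT^A_pY)_\theta$ is an equivalence.

The basis elements outside $K(0)$ come in pairs
\[
y=a\otimes(b,p),\qquad x=a\otimes(b,p-1,p),
\]
with $b\subseteq\{0,\dots,p-2\}$. To such a pair we associate the element $z=a\otimes(b,p-1)$ of $K(0)$, the degree $k=|y|=|z|$, and the common weight $j$ of $x$, $y$ and $z$. If $k<j$, then $|a|\leq k<j$ forces $k\notin B$. Hence
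\begin{equation}\label{cases}
\text{either}\quad k+1>j,\qquad\text{or}\quad k+1\leq j\ \text{ and }\ k+1\in A.
\end{equation}
In both cases $Y_{\leq j}$ is complete in dimension $k+1$.

Enumerate the pairs in order of increasing degree, and let $K(i)$ be spanned by $K(0)$ and the first $i$ pairs, so that $K(N)=K$ for some $N$. For the $i$th pair, $\partial y$ lies in $K(i-1)$, and
\begin{equation}\label{dx}
\partial x=\pm(y-z)+(\text{a combination of the elements $x$ of earlier pairs}).
\end{equation}
Thus $K(i-1)\oplus\Z y$ and $K(i)$ are subcomplexes.

Let $M_i\subseteq M(K(i),Y)$ consist of the maps that send $\at{x}$ to an invertible cell of $Y_{\leq j}$ for each of the first $i$ pairs. Since $\sigma\at{x}$ is an identity, $\sigma^*$ is a section of the restriction $M_i\to M_0$. We claim that this restriction is an equivalence. Suppose that this holds for $i-1$. Then every point of $M_{i-1}$ is homotopic to $\sigma^*g$ for some $g\in M_0$, and it suffices to show that the fiber of $M_i\to M_{i-1}$ over $\sigma^*g$ is contractible.

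Consider the $i$th pair. Let $K^+=K(0)\oplus\Z z'$ be obtained by adjoining a second copy $z'$ of $z$, with the same boundary, augmentation and weight. The atoms of $z'$ and $z$ agree below degree $k$, and a cycle in the relation on the basis of $K^+$ would give one in $K(0)$ upon replacing $z'$ by $z$. So $K^+$ is a weighted complex. Since $\sigma\partial y=\partial z$, the restriction of $\sigma$ to $K(i-1)$ extends to a morphism
\[
\sigma^+\colon K(i-1)\oplus\Z y\to K^+,\qquad\sigma^+(y)=z'.
\]
Lemma \ref{atoms} gives $\sigma^+\at{y}=\at{z'}$. Moreover, $\sigma^+$ sends the source and target of $\at{x}$ to $\at{z}$ and $\at{z'}$, in some order. This follows from Lemma \ref{atoms} in degrees below $k$, and from (\ref{dx}) in degree $k$. These are equalities of strict functors, so they involve no choice of homotopies.

Let $\beta$ be the boundary of the cell $g\at{z}$ of $Y_{\leq j}$. By Lemma \ref{cells}(1), precomposition with $\sigma^+$ identifies the space of extensions of $g$ to $K^+$ with the space of extensions of $\sigma^*g$ to $K(i-1)\oplus\Z y$, and both are $(Y_{\leq j})_k(\beta)$. Applying that lemma again to $x$, we find that the fiber in question is the space of pairs consisting of a cell $c\in(Y_{\leq j})_k(\beta)$ and an invertible $(k+1)$-cell between $g\at{z}$ and $c$, in a prescribed direction. This space is contractible because $Y_{\leq j}$ is complete in dimension $k+1$. The claim follows.

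We have shown that $\sigma^*\colon M(K(0),Y)\to M_N$ is an equivalence. Each $\at{x}$ is vertical, so $(\bT_p^AY)_\theta\subseteq M_N$ by (\ref{cases}). Finally, $\sigma^*g$ lies in $(\bT^A_pY)_\theta$ if and only if $g$ lies in $(\bT^A_{p-1}Y)_\theta$, since each of $g$ and $\sigma^*g$ is obtained from the other by a simplicial operator.
\end{proof}

The next theorem reconstructs the target of a cover from the class of cells that the cover inverts.

\begin{thm}\label{reconstruct}
Let $f\colon X\to Y$ be an $A$-cover with $Y$ $A$-complete, and let $W$ be the class of cells with dimension in $A$ whose image under $f$ is invertible. Then the maps
\[
T^A(X,W)\longrightarrow T^AY\longleftarrow Y
\]
are equivalences under $X$.
\end{thm}

\begin{proof}
By Proposition \ref{constant}, the simplicial space $(\bT^A_\bullet Y)_\theta$ is constant at $Y_\theta$, so the second map is an equivalence. Fix $\theta$ and a point $y\in Y_\theta$, and let $U_\bullet$ be the fiber of $\bT^A_\bullet(X,W)_\theta\to(\bT^A_\bullet Y)_\theta$ over $y$. As colimits of spaces are universal, it suffices to show that $U_\bullet$ has contractible realization.

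For a simplicial subset $S\subseteq\Delta[p]$ with normalized chains $C(S)$, let $U(S)$ be the fiber of
\[
M(K_\theta\otimes C(S),X)\to M(K_\theta\otimes C(S),Y)
\]
over the point obtained from $y$ by projection. This point sends vertical cells to identities, so any lift of it sends vertical cells with dimension in $A$ into $W$. Therefore $U(\Delta[p])=U_p$.

The space $U(\emptyset)$ is contractible, and $U$ takes unions to pullbacks by Lemma \ref{cells}(2). By induction on the number of nondegenerate simplices, $U(S)$ is the limit of the values of $U$ on the nondegenerate simplices of $S$. In particular, $U(\partial\Delta[p])$ is the $p$th matching object of $U_\bullet$. The matching map $U(\Delta[p])\to U(\partial\Delta[p])$ is surjective for every $p\geq0$ by Lemma \ref{cells}(3). This says that $U_\bullet$ is a hypercovering of the point, and the realization of a hypercovering of the point is weakly contractible \cite[Lemma 6.5.3.11]{htt}.
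\end{proof}

We can now give the precise form of Theorem \ref{t1}.

\begin{thm}\label{completion}
Let $A\subseteq\Np$ and let $X$ be a Segal $\Theta$-space. Then
\begin{enumerate}
\item $T^AX$ is $A$-complete,
\item $\iota\colon X\to T^AX$ is an $A$-local equivalence, and
\item $\iota$ is a DK-$A$-equivalence.
\end{enumerate}
If $X$ is $n$-dimensional, then so is $T^AX$.
\end{thm}

\begin{proof}
By Proposition \ref{unit}, the unit $X\to L_AX$ is an $A$-cover, and the cells with dimension in $A$ that it inverts are the $A$-invertible ones. Theorem \ref{reconstruct} therefore gives an equivalence $T^AX\simeq L_AX$ under $X$. This proves (1), (2) and the last assertion, and (3) follows from Theorem \ref{dk}.
\end{proof}

\begin{ex}
Let $C$ be a strict $\omega$-category. The total completion of its discrete nerve is presented by the simplicial presheaf whose $p$-simplices at $\theta$ are the strict functors $\theta\otimes\cO_p\to C$ that send vertical cells to $\Np$-invertible cells. If $C$ is a category and $\theta=[m]$, these are the functors $[m]\times[p]\to C$ that invert the morphisms in the second direction. So we recover Rezk's classifying diagram \cite[3.5]{rezksp}.
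\end{ex}

Theorem \ref{reconstruct} also applies to the other standard notion of equivalence in infinite dimensions. The \emph{coinductively invertible} cells of a Segal object form the largest class $W$ with the following property: for each $w\colon x\to y$ in $W$ there are $u,v\colon y\to x$ together with cells $\id_x\to uw$ and $wv\to\id_y$ in $W$. A complete object is \emph{coinductively complete} if all these cells are invertible.

\begin{cor}\label{coinductive}
Let $X$ be Segal and let $W$ be its class of coinductively invertible cells. Then $X\to T(X,W)$ is the reflection of $X$ into coinductively complete objects.
\end{cor}

\begin{proof}
Ozornova, Rovelli and Walde \cite{orw} show that the coinductively complete objects are reflective among complete objects, and that the reflection inverts exactly the maps that are surjective, up to coinductively invertible cells, on the cells of each dimension with each given boundary. In particular, the unit of this reflection is an $\Np$-cover. Composing with $X\to L_{\Np}X$, we see that the reflection $f\colon X\to Y$ of $X$ is an $\Np$-cover.

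The map $f$ preserves coinductively invertible cells, so it inverts $W$. Conversely, the class of cells inverted by $f$ has the property above, as we can lift first $u$ and $v$ and then the two witnessing cells. Hence this class is $W$, and Theorem \ref{reconstruct} applies.
\end{proof}

\section{Localizations}\label{sloc}

In this section we prove Theorem \ref{t3}, and we take $A=\Np$ throughout. For a complete object $Y$, let $\Map^W(X,Y)\subseteq\Map(X,Y)$ be the union of the components of those maps that send $W$ to invertible cells. The localization of $X$ at $W$ is the complete object corepresenting $\Map^W(X,-)$.

As in the one-dimensional arguments of \cite[\S 14]{rezksp} and \cite{ac}, the point is that the simplicial object $\bT_\bullet(X,W)$ becomes constant after localization. We write $s\colon X\to\bT_p(X,W)$ for the degeneracy and $e_0,\dots,e_p\colon\bT_p(X,W)\to X$ for the vertex maps. Let $W^p$ be the class of cells $c$ of $\bT_p(X,W)$ with $e_i(c)\in W$ for all $i$. The simplicial operators preserve these classes.

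\begin{lemma}\label{inverts}
For every $k$-cell $w\in W$, the cell $\iota w$ lies in the component of an identity in the space $\Map(D_k,T(X,W))$.
\end{lemma}

\begin{proof}
Let $K=K_{D_k}$, and let $t$ be its top basis element, with $\partial t=u^+-u^-$. Let $r\colon K\to K$ send $t$ to $0$ and $u^+$ to $u^-$, and fix the other basis elements. Define $\gamma\colon K\otimes C_1\to K$ by
\[
\bigl(\gamma(-\otimes(0)),\,\gamma(-\otimes(1))\bigr)=
\begin{cases}(r,\id)&k\text{ odd},\\(\id,r)&k\text{ even},\end{cases}
\qquad
\gamma(a\otimes(0,1))=
\begin{cases}t&a=u^+,\\0&\text{otherwise}.\end{cases}
\]
This is a morphism, because the degree one map $\chi=\gamma(-\otimes(0,1))$ satisfies $\partial\chi-\chi\partial=(-1)^{|a|+k-1}(\id-r)$ on each basis element $a$. The resulting functor $D_k\otimes\cO_1\to D_k$ sends each vertical cell either to an identity or to the top cell. Its composite with $w$ is therefore a $1$-simplex of $\bT_\bullet(X,W)_{D_k}$, whose vertices are $w$ and the identity $w\circ\nu(r)$.
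\end{proof}

\begin{lemma}\label{contract}
For every complete $Y$, the map $s^*\colon\Map^{W^p}(\bT_p(X,W),Y)\to\Map^W(X,Y)$ is an equivalence.
\end{lemma}

\begin{proof}
Put $Z=\bT_p(X,W)$. We first construct a map $H\colon Z\to\bT_1(Z,W^p)$ with $e_0H=se_0$ and $e_1H=\id$. Let $h\colon C_1\otimes C_p\to C_p$ be the usual contraction of the simplex to its first vertex:
\[
h((0)\otimes b)=\begin{cases}(0)&|b|=0,\\0&|b|>0,\end{cases}\qquad
h((1)\otimes b)=b,\qquad
h((0,1)\otimes b)=\begin{cases}(0,b)&0\notin b,\\0&0\in b.\end{cases}
\]
Let $R$ be the endofunctor of $\cP(\Theta)$ with $(RX)_\rho=\Map(\rho\otimes\cO_p,X)$, so that $Z\subseteq RX$. A map $\rho\to\theta\otimes\cO_1$ corresponds to a morphism $u\colon K_\rho\to K_\theta\otimes C_1$, and hence gives a morphism
\[
K_\rho\otimes C_p\xrightarrow{u\otimes\id}K_\theta\otimes C_1\otimes C_p\xrightarrow{\id\otimes h}K_\theta\otimes C_p.
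\]
This defines a map of discrete presheaves $\kappa\colon\theta\otimes\cO_1\to R(\theta\otimes\cO_p)$, natural in $\theta$. For $\varphi\colon\theta\otimes\cO_p\to X$ in $Z_\theta$, we set $H(\varphi)=R(\varphi)\circ\kappa\colon\theta\otimes\cO_1\to RX$.

Since $h$ preserves degrees, $\id\otimes h$ sends any cell whose top chain involves only elements $a\otimes c\otimes b$ with $|c|+|b|>0$ to a vertical cell, which $\varphi$ sends into $W$. Applied to the images of vertical cells of $\rho\otimes\cO_p$, where $|b|>0$, this shows that $H(\varphi)$ lands in $Z$. Applied to a vertical cell of $\theta\otimes\cO_1$ placed at a vertex of $C_p$, where $|c|>0$, it shows that $H(\varphi)$ sends vertical cells into $W^p$. So $H$ takes values in $\bT_1(Z,W^p)$, and the first two formulas for $h$ give $e_0H=se_0$ and $e_1H=\id$.

By Proposition \ref{constant}, the maps $e_0,e_1\colon\bT_1Y\to Y$ are retractions of the same equivalence, so they are homotopic. Naturally in $g\in\Map^{W^p}(Z,Y)$, we obtain homotopies
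\[
g\circ se_0\simeq e_0\circ\bT_1(g)\circ H\simeq e_1\circ\bT_1(g)\circ H\simeq g.
\]
As $e_0s=\id$, it follows that $e_0^*$ is inverse to $s^*$.
\end{proof}

\begin{thm}\label{universal}
Let $X$ be any $\Theta$-space and $W$ any class of cells containing the identities. For every complete $Y$, restriction along $\iota$ is an equivalence
\[
\Map(T(X,W),Y)\xrightarrow{\ \sim\ }\Map^W(X,Y).
\]
\end{thm}

\begin{proof}
The left side is the limit of the cosimplicial space $\Map(\bT_\bullet(X,W),Y)$. Let $(g_p)$ be a point of this limit. By Lemma \ref{inverts} the map $g_0$ inverts $W$, and so $g_p\simeq g_0e_0$ inverts $W^p$. Hence the limit is unchanged if we pass to the unions of components $\Map^{W^p}(\bT_p(X,W),Y)$. By Lemma \ref{contract} and the two-out-of-three property, all maps in this smaller cosimplicial space are equivalences. Its limit is therefore its $0$th term.
\end{proof}

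\section{Model structures}\label{smodel}

In this section we work in the ordinary category $\sps(\Theta_n)$, where $1\leq n\leq\infty$, and we let $A$ be a set of positive integers at most $n$. The injective model structure has two left Bousfield localizations, the \emph{Segal} and the \emph{$A$-local} model structure, presenting Segal and $A$-complete objects respectively. We call the fibrant objects of the former \emph{Segal fibrant}. Discrete presheaves are injective fibrant, so discrete nerves are Segal fibrant.

We use Smith's recognition theorem \cite[A.2.6.6 and A.2.6.8]{htt} in the following form. Let $I$ be a set of cofibrations in a combinatorial model category, and call a map \emph{$I$-injective} if it has the right lifting property with respect to $I$. If every $I$-injective map is a weak equivalence, then there is a combinatorial model structure with the same weak equivalences and with $I$ as generating cofibrations.

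\begin{thm}\label{model}
The following are equivalent.
\begin{enumerate}
\item The set $A$ is not cofinite.
\item There is a model structure on $\sps(\Theta_n)$ whose weak equivalences are the $A$-local equivalences and whose fibrant objects are the Segal fibrant objects.
\end{enumerate}
In that case the model structure can be chosen to be combinatorial and left proper, with the identity a left Quillen equivalence to the $A$-local model structure.
\end{thm}

\begin{proof}
In a model category, products of weak equivalences between fibrant objects are weak equivalences, by Ken Brown's lemma. If $A$ is cofinite, then $n=\infty$, and the maps $G^m\to D_0$ of Example \ref{counter} rule out (2).

Suppose now that $A$ is not cofinite. Let $J$ be a set of generating acyclic cofibrations for the Segal model structure. Let $I$ consist of $J$ together with the following monomorphisms, for all integers $0\leq j\leq n$:
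\begin{itemize}
\item if $j+1\in A$, the map $\partial D_j\to D_j$;
\item if $j+1\notin A$, the pushout products of $\partial D_j\to D_j$ with $\partial\Delta[m]\to\Delta[m]$ for all $m\geq0$.
\end{itemize}

Let $q\colon X\to Y$ be a fibration between fibrant objects of the Segal model structure. Then
\[
\Map(D_j,X)\to\Map(\partial D_j,X)\times_{\Map(\partial D_j,Y)}\Map(D_j,Y)
\]
is a Kan fibration, and on homotopy fibers over $\Map(\partial D_j,X)$ it induces the maps $q_\beta$. A Kan fibration is surjective on vertices if and only if it is surjective on $\pi_0$. Hence $q$ is $I$-injective if and only if it is an $A$-cover; for finite $n$, the conditions in dimensions above $n$ follow from the one in dimension $n$. An $A$-cover satisfies (a) and (b) of Definition \ref{dkdef}, so it is an $A$-local equivalence by Theorem \ref{dk}.

Next let $q\colon X\to Y$ be an arbitrary $I$-injective map. It is a fibration in the Segal model structure, and in particular a levelwise Kan fibration. So its pullback along any map $\theta\to Y$ from a representable is a homotopy pullback. This pullback is an $I$-injective map between Segal fibrant objects, and thus an $A$-local equivalence. Since colimits in $\cP(\Theta_n)$ are universal, $q$ is a homotopy colimit of such pullbacks, and so it is an $A$-local equivalence as well.

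Smith's theorem, applied to the $A$-local model structure, now gives a combinatorial model structure with generating cofibrations $I$. Its cofibrations are monomorphisms and its weak equivalences are those of the left proper $A$-local model structure. It is therefore left proper, and the identity is a left Quillen equivalence.

It remains to identify the fibrant objects. They are Segal fibrant, because the maps in $J$ are acyclic cofibrations. Conversely, let $X$ be Segal fibrant, and let $X\to Y$ be a fibrant replacement in the $A$-local model structure. Then $Y$ is also fibrant in the new model structure. In the Segal model structure, factor this map as an acyclic cofibration $X\to X'$ followed by a fibration $q\colon X'\to Y$. The first map is a levelwise weak equivalence, so $q$ is an $A$-cover by Proposition \ref{unit}. Thus $q$ is $I$-injective, and $X'$ is fibrant in the new model structure. Since $X$ is Segal fibrant, it is a retract of $X'$, and hence it is fibrant too.
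\end{proof}

\begin{thebibliography}{ORW26}

\bibitem[AC25]{ac}
K.~Arakawa and B.~Cnossen, \emph{A short proof of the universality of the relative Rezk nerve}, arXiv:2505.14123.

\bibitem[AF18]{af}
D.~Ayala and J.~Francis, \emph{Flagged higher categories}, arXiv:1801.08973.

\bibitem[Ara23]{arakawa}
K.~Arakawa, \emph{Classification diagrams of marked simplicial sets}, arXiv:2311.01101.

\bibitem[Ber02]{berger}
C.~Berger, \emph{A cellular nerve for higher categories}, Adv. Math. 169 (2002).

\bibitem[Ber22]{bergner}
J.~E. Bergner, \emph{Discreteness and completeness for $\Theta_n$-models of $(\infty,n)$-categories}, arXiv:2209.08156.

\bibitem[BR20]{br}
J.~E. Bergner and C.~Rezk, \emph{Comparison of models for $(\infty,n)$-categories, II}, J. Topol. 13 (2020).

\bibitem[Cam23]{campion}
T.~Campion, \emph{An $(\infty,n)$-categorical pasting theorem}, arXiv:2311.00200.

\bibitem[Cha26]{chanavat}
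C.~Chanavat, \emph{A strengthened $(\infty,n)$-categorical pasting theorem}, arXiv:2603.22242.

\bibitem[GH15]{gh}
D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).

\bibitem[GH26a]{ghpost}
D.~Gepner and H.~Heine, \emph{Homotopy posets, Postnikov towers, and hypercompletions of $\infty$-categories}, arXiv:2603.09903.

\bibitem[GH26b]{ghor}
D.~Gepner and H.~Heine, \emph{An oriented Street--Roberts conjecture}, arXiv:2606.29373.

\bibitem[HN26]{hn}
R.~Haugseng and T.~Nikolaus, \emph{Unfolding of symmetric monoidal $(\infty,n)$-categories}, arXiv:2611.01994.

\bibitem[Lou24]{lou}
F.~Loubaton, \emph{Categorical theory of $(\infty,\omega)$-categories}, arXiv:2406.05425.

\bibitem[Lur09]{htt}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[MG19]{mg}
A.~Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol. 19 (2019).

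\bibitem[MN24]{mn}
L.~Moser and J.~Nuiten, \emph{Modeling $(\infty,1)$-categories with Segal spaces}, arXiv:2412.10359.

\bibitem[MPD]{moduli}
\emph{The moduli of pasting diagrams for $(\infty,n)$-categories}, arXiv:2612.47110.

\bibitem[ORW26]{orw}
V.~Ozornova, M.~Rovelli and T.~Walde, \emph{Cores and localizations of $(\infty,\infty)$-categories}, arXiv:2603.11005.

\bibitem[Rez01]{rezksp}
C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem[Rez10]{rezkth}
C.~Rezk, \emph{A Cartesian presentation of weak $n$-categories}, Geom. Topol. 14 (2010).

\bibitem[Ste04]{steiner}
R.~Steiner, \emph{Omega-categories and chain complexes}, Homology Homotopy Appl. 6 (2004).

\bibitem[Ste07]{steinersimple}
R.~Steiner, \emph{Simple omega-categories and chain complexes}, Homology Homotopy Appl. 9 (2007).

\bibitem[Tuo25]{tuo}
M.~Tuominen, \emph{Completions and DK-equivalences of $\Theta_n$-spaces}, arXiv:2503.01687.

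\bibitem[Ver08]{verity}
D.~Verity, \emph{Complicial sets characterising the simplicial nerves of strict $\omega$-categories}, Mem. Amer. Math. Soc. 193 (2008).

\end{thebibliography}

\end{document}
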